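\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Gr\"unbaum's inequality on curved spaces]{Gr\"unbaum's Inequality on Symmetric Spaces and in Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A55, 52A40; Secondary 53C35}
\keywords{Convex body, center of mass, Gr\"unbaum inequality, symmetric space, horoball, needle decomposition}

\begin{document}

\begin{abstract}
We extend Gr\"unbaum's inequality from the sphere to simply connected compact symmetric spaces, with a constant that depends only on the rank. In hyperbolic $n$-space, we show that the best constant for convex bodies contained in a ball of radius $R$ has order
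$$\max\left\{\frac1n,\ \frac{\log(e+n\sinh^2R)}{1+n\sinh^2R}\right\}.$$
When half-spaces are replaced by complements of horoballs, we prove the inequality with a constant of order $(\log n/n)^{1/3}$ in every $n$-dimensional Hadamard manifold of pinched negative curvature. This order cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gr\"unbaum \cite{G}, a half-space that contains the centroid of a convex body in $\R^n$ contains at least the fraction $\left(\frac{n}{n+1}\right)^n>\frac1e$ of its volume. For a general probability measure, the best point only guarantees the fraction $\frac1{n+1}$, which comes from Helly's theorem. Thus convexity removes the dependence on the dimension. Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} recently showed that Gr\"unbaum's constant remains valid on the $n$-dimensional sphere. Here we ask how much of this gain over Helly's theorem survives in other curved spaces.

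Let $M$ be a complete Riemannian manifold of dimension $n\ge2$, with distance $d$. We call $K\subset M$ a convex body if $K$ is compact, has positive volume, and any two of its points are joined by a minimizing geodesic lying in $K$. Let $\mu_K$ be the Riemannian volume restricted to $K$ and normalized to have total mass one. For $x\in M$ and a unit vector $v\in T_xM$, consider the half-space
$$H(x,v)=\{y\in M:\ \langle \log_xy,v\rangle\ge0\},$$
where $\log_x$ is the inverse of the exponential map, defined off the cut locus of $x$. The depth of $x$ in $K$ is
$$D_K(x)=\inf_v\mu_K(H(x,v)).$$

Rusciano \cite{R} proved that every convex body in a Hadamard manifold has a point of depth at least $\frac1{n+1}$, and that this is best possible in the real hyperbolic space $\HH^n$. Brunel, Ohta, and Serres \cite{BOS} obtained Gr\"unbaum's constant for spaces of non-negative Ricci curvature that contain a line, for the cuts orthogonal to that line. Their theorem does not apply to compact spaces. The proof in \cite{MRTY} relies on the gnomonic projection, which has no counterpart when the curvature is not constant. For extensions to other measures on $\R^n$, see \cite{FLLMT}.

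Our first result covers, for instance, the Grassmannians of complex $p$-planes in $\mathbb C^N$, uniformly in $N$.

\begin{theorem}\label{Sym}
For every $r\ge1$ there is $c(r)>0$ with the following property. Let $M$ be a simply connected symmetric space of rank at most $r$, with sectional curvatures in $[-1,1]$. Let $K$ be a convex body contained in a ball of radius $R\le\frac32$, and suppose that $\Ric\ge-1/R^2$. Then the center of mass $x$ of $K$ satisfies
$$\vol(K\cap H(x,v))\ge c(r)\,\vol(K)$$
for every unit vector $v\in T_xM$.
\end{theorem}

The condition on the Ricci curvature always holds when $M$ is compact. The number $\frac32$ may be replaced by any number less than $\frac\pi2$, at the cost of changing $c(r)$; it plays the role of the open hemisphere in \cite{MRTY}. For projective spaces, no restriction on the size is needed.

\begin{theorem}\label{Proj}
There is an absolute constant $c>0$ such that every convex body in a real, complex, or quaternionic projective space has a point of depth at least $c$.
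\end{theorem}

In negative curvature the answer depends on the size of the body. Put
$$G(M,R)=\inf_K\,\sup_{x\in M}D_K(x),\qquad \varphi(\kappa)=\frac{\log(e+\kappa)}{1+\kappa},$$
where $K$ runs over the convex bodies contained in balls of radius $R$. The next theorem describes the whole transition from Gr\"unbaum's bound to Rusciano's.

\begin{theorem}\label{Hyp}
There are absolute constants $c,C>0$ such that, for all $n\ge2$ and $R>0$,
$$c\max\left\{\frac1n,\varphi(n\sinh^2R)\right\}\le G(\HH^n,R)\le C\max\left\{\frac1n,\varphi(n\sinh^2R)\right\}.$$
\end{theorem}

For non-compact spaces, Theorem \ref{Sym} applies whenever $R\le1/\sqrt n$. This range has the optimal order.

\begin{corollary}\label{Noncompact}
Let $M$ be an $n$-dimensional irreducible symmetric space of non-compact type and of rank at most $r$, scaled so that its least sectional curvature is $-1$. Then
$$G(M,R)\le C(r)\max\left\{\frac1n,\varphi(nR^2)\right\}.$$
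\end{corollary}

A Hadamard manifold has a second natural substitute for half-spaces. The horospherical depth of $x$ in $K$ is
$$D^h_K(x)=\inf_b\mu_K(\{y:\ b(y)\ge b(x)\}),$$
where $b$ runs over the Busemann functions. It is the least fraction of $K$ left outside a horoball whose boundary passes through $x$. Centerpoints for horoballs were studied in \cite{FMPV}. Jiang, Chang, and Mostajeran \cite{JCM} proved that every probability measure has a point of horospherical depth at least $\frac1{n+1}$. We show that, for this notion, convexity improves on Helly's bound regardless of the size of the body, and without any symmetry of the manifold.

\begin{theorem}\label{Horo}
Let $M$ be an $n$-dimensional Hadamard manifold with sectional curvatures in $[-\Lambda^2,-1]$. For every convex body $K\subset M$ there is a point $x$ such that
$$D_K^h(x)\ge c(\Lambda)\left(\frac{\log n}{n}\right)^{1/3}.$$
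On the other hand, for every $n\ge2$ there is a convex body $K\subset\HH^n$ with $D^h_K(x)\le C(\log n/n)^{1/3}$ for all $x$, where $C$ is an absolute constant.
\end{theorem}

These results give the correct dependence on the dimension, but not the best numerical constants. In particular, they do not contain the sharp spherical inequality of \cite{MRTY}. Our proof gives no explicit value of $c(r)$, and we do not know whether the dependence on the rank is necessary.

\section{Preliminaries}

The letters $c$ and $C$ stand for positive constants that may change from line to line. They are absolute unless a dependence is indicated. The function $\varphi$ is decreasing, $\varphi(0)=1$, and $\varphi(\kappa/A)\le A\varphi(\kappa)$ for $A\ge1$. For an interval $J$, we write $|J|$ for its length and $3J$ for the concentric interval of length $3|J|$.

A probability measure on a bounded interval $I$ will be called a $\kappa$-needle if its density has the form $e^{-V+f}$, where $V$ is convex and $f$ is Lipschitz with constant at most $\kappa/|I|$. We identify a geodesic segment with an interval by means of arc length.

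In place of the bisection procedure of \cite{MRTY}, we use Klartag's needle decomposition, which is also a tool in \cite{BOS}. We need it in the following form.

\begin{theorem}[\cite{Kl}]\label{Needles}
Let $K$ be a convex body in a complete manifold with $\Ric\ge-\beta$, where $\beta\ge0$. Let $g$ be continuous on $K$, with $\int g\,d\mu_K=0$. Then $\mu_K$ is a mixture of probability measures $P$ with $\int g\,dP=0$, each of which is either a point mass or a $\beta(\operatorname{diam}K)^2$-needle on a minimizing geodesic segment in $K$.
\end{theorem}

Indeed, \cite[Theorem 1.2]{Kl}, applied to $g\mathbf 1_K$, disintegrates the volume into point masses and measures $e^{-\Psi(t)}dt$ on open minimizing geodesics, with $\Psi''\ge-\beta$. The function $g\mathbf 1_K$ has integral zero with respect to almost all of them. Two points of an open minimizing geodesic are joined by only one minimizing segment, so its intersection with $K$ is an interval. It remains to restrict to this interval, normalize, and take $f(t)=\beta t^2/2$, with $t$ measured from an endpoint.

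We say that a continuous function $g$ on $I$ is $A$-doubling if, for every interval $J\subset I$,
$$\sup_{3J\cap I}|g|\le\frac{A}{|J|}\int_J|g|.$$
The next lemma follows the pattern of the moment comparisons for polynomials in \cite{CW} and \cite{NSV}.

\begin{lemma}\label{Doubling}
Let $P$ be a $4$-needle on $I$, and let $g$ be $A$-doubling with $\int g\,dP=0$. Then $P(g\ge0)\ge c(A)$.
\end{lemma}

\begin{proof}
We may assume that $A\ge1$. There is a probability measure $Q$ with a log-concave density $q$ such that $e^{-4}Q\le P\le e^4Q$. Let $J=[a,b]$ be the interval between the first and third quartiles of $Q$. The function $t\mapsto Q([t,\infty))$ is log-concave, and equals $\frac34$ at $a$ and $\frac14$ at $b$. Hence
$$Q([b+s|J|,\infty))\le\frac{3^{-s}}{4}\quad(s\ge0),\qquad q(b)\ge\frac{\log3}{4|J|}.$$
The corresponding estimates hold at $a$. In particular, $q\ge1/(4|J|)$ on $J$. Writing $\bar g=|J|^{-1}\int_J|g|$, we get $\int|g|\,dP\ge c\bar g$.

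Let $J_0=J$ and $J_{j+1}=3J_j\cap I$. Either $J_{j+1}=I$ or $|J_{j+1}|\ge2|J_j|$. By induction, $J_j$ contains all points of $I$ within distance $(2^j-1)|J|$ of $J$. Therefore $Q(I\setminus J_j)\le3^{1-2^j}$, while $|g|\le A^j\bar g$ on $J_j$ for $j\ge1$. Summing over $j$ gives $\int g^2dP\le C(A)\bar g^2$.

If $\bar g=0$, then $g$ vanishes and there is nothing to prove. Otherwise, the Cauchy--Schwarz inequality and the identity $\int g_+\,dP=\frac12\int|g|\,dP$ yield
$$P(g\ge0)\ge\frac{\left(\int g_+\,dP\right)^2}{\int g^2\,dP}\ge c(A).$$
\end{proof}

\begin{lemma}\label{Examples}
Let $I$ be a closed interval with $|I|\le3$.
\begin{itemize}
\item[(a)] If $g\in C^m(I)$ and $|g^{(m)}|\le B\sum_{j<m}|g^{(j)}|$, then $g$ is $C(m,B)$-doubling.
\item[(b)] If $g\in C^2(I)$ and $1\le g''\le B$, then $g$ is $C(B)$-doubling.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $J=[t_0,t_0+\ell]\subset I$ and let $\bar g=\ell^{-1}\int_J|g|$.

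(a) Put $N(t)=\sum_{j<m}\ell^j|g^{(j)}(t)|$. Then $\ell^m|g^{(m)}|\le3^mBN$, and so $|N'|\le(1+3^mB)N/\ell$ almost everywhere. Thus
$$|g|\le N\le C(m,B)N(t_0)\qquad\text{on }3J\cap I.$$
For $0<\varepsilon<1$, compare $g$ on $[t_0,t_0+\varepsilon\ell]$ with its Taylor polynomial of degree $m-1$ at $t_0$. All norms on the polynomials of this degree are equivalent, so
$$\frac1{\varepsilon\ell}\int_{t_0}^{t_0+\varepsilon\ell}|g|\ge\left(c(m)\varepsilon^{m-1}-C(m,B)\varepsilon^m\right)N(t_0).$$
A small enough $\varepsilon=\varepsilon(m,B)$ gives $N(t_0)\le C(m,B)\bar g$.

(b) Let $h=\ell/3$. Integrating the inequality $g(t-h)-2g(t)+g(t+h)\ge h^2$ over the middle third of $J$, we find that $\ell^2\le54\bar g$. Let $L$ be the affine function tangent to $g$ at the midpoint of $J$. On $3J\cap I$ we have $|g-L|\le2B\ell^2\le108B\bar g$. The claim follows, because $\sup_{3J}|L|\le7\ell^{-1}\int_J|L|$.
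\end{proof}

For large $\kappa$, comparison with a log-concave measure loses a factor exponential in $\kappa$. For nearly affine functions the true loss is much smaller.

\begin{lemma}\label{Monotone}
Let $P$ be a $\kappa$-needle on $I$. Let $g\in C^1(I)$ satisfy $\int g\,dP=0$ and $\frac12A\le|g'|\le A$ for some $A>0$. Then $P(g\ge0)\ge c\,\varphi(\kappa)$.
\end{lemma}

\begin{proof}
After an affine change of variable, $|I|=1$, $g$ is increasing, and $g(0)=0$. Let $p=e^{-V+f}$ be the density of $P$, and put
$$\delta=P(t\ge0),\qquad a=\int t_+\,dP.$$
Then $0<a\le\delta$, $a<\sup I$, and $\int t_-\,dP\le2a$. We may assume that $\delta<1/100$, so that $L=\log\frac1{16\delta}>\frac53$.

By Markov's inequality, $P([-4a,0])\ge\frac14$. Hence there are points $t_0\in[-4a,0]$ and $t_1\in(0,a]$ with
$$p(t_0)\ge\frac1{16a},\qquad p(t_1)\le\frac\delta a.$$
The slope of $V$ between these points is at least $\frac{L}{5a}-\kappa$. By convexity,
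$$p(t)\le\frac\delta a\exp\left(-\Big(\frac L{5a}-2\kappa\Big)(t-t_1)\right),\qquad t\ge t_1.$$
If $20\kappa\delta\le L$, then $\frac L{5a}-2\kappa\ge\frac L{10a}\ge\frac1{6a}$, and
$$a\le t_1\delta+\int(t-t_1)_+\,dP\le a\delta+36a\delta<a,$$
which is impossible. So $20\kappa\delta>\log\frac1{16\delta}$. In particular $\kappa>8$, and either $\delta\ge\frac1{16\sqrt\kappa}$ or $\delta\ge\frac{\log\kappa}{40\kappa}$.
\end{proof}

We will use the Klein model of $\HH^n$. This is the open unit ball of $\R^n$, in which geodesics and half-spaces are the Euclidean ones. The volume has density
$$w(y)=(1-|y|^2)^{-\frac{n+1}2}.$$
The ball of radius $R$ about the origin is the Euclidean ball of radius $\tanh R$. The Busemann function of the ideal point $-u$, normalized to vanish at the origin, is
\begin{equation}\label{KleinBusemann}
b_u(y)=\log\frac{1+\langle y,u\rangle}{\sqrt{1-|y|^2}}.
\end{equation}

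\section{Proofs of Theorems \ref{Sym} and \ref{Proj}}

The half-space $H(x,v)$ is defined by the function $g(y)=\langle\log_xy,v\rangle$, which is not affine along geodesics. We show that it is doubling along them, with a constant that depends only on the rank. Step 1 sets up the center of mass. In Step 2 we move a given segment, together with $x$, to one of finitely many model spaces. In Step 3 we derive a differential inequality from analyticity, and in Step 4 we apply the needle decomposition. Step 5 treats projective spaces.

\medskip

{\bf Step 1.} In a simply connected symmetric space, the cut locus coincides with the first conjugate locus \cite{C}. If the sectional curvatures are at most $1$, the injectivity radius is therefore at least $\pi$.

Let $B$ be a closed ball of radius $R\le\frac32$ containing $K$. This ball is convex, and the function $z\mapsto\int d(z,y)^2d\mu_K(y)$ is smooth on it. Its gradient points outward along the boundary of $B$, so its minimum over $B$ is attained at an interior point $x$. This is the center of mass of $K$; see \cite{Ka}. We only use that
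\begin{equation}\label{Center}
\int\log_xy\,d\mu_K(y)=0\qquad\text{and}\qquad d(x,y)\le3\quad(y\in K).
\end{equation}
Fix $v$, let $g(y)=\langle\log_xy,v\rangle$, and let $\gamma$ be a minimizing unit-speed segment in $K$. Its length is at most $3$.

\medskip

{\bf Step 2.} Write $M=M_1\times\dots\times M_s$, where $s\le r$ and each factor is either $\R$ or an irreducible symmetric space of rank at most $r$. Let $x_i$, $v_i$, $\gamma_i$ be the components of $x$, $v$, $\gamma$. Then
$$g(\gamma(t))=\sum_{i=1}^s\langle\log_{x_i}\gamma_i(t),v_i\rangle.$$

We use Cartan's classification \cite[Chapter X]{H}. Up to scaling, and apart from finitely many spaces depending on $r$, the factor $M_i$ is the Grassmannian of $p$-planes in $\F^{p+q}$ or its non-compact dual. Here $\F$ denotes the real numbers, the complex numbers, or the quaternions, $p\le r$, $q\ge2p$, and the planes are oriented in the real case. For each of the finitely many remaining spaces, put $\Sigma_i=M_i$.

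For a Grassmannian or its dual, $T_{x_i}M_i$ is the space of $p\times q$ matrices over $\F$. Right multiplication by a unitary $q\times q$ matrix is the differential of an isometry fixing $x_i$. Let $X$ and $Y$ be the images under $\log_{x_i}$ of the endpoints of $\gamma_i$. Together they have $2p$ rows, so we may assume that their last $q-2p$ columns vanish. Consider the isometry whose differential changes the sign of these columns, and let $\Sigma_i$ be the component of its fixed-point set that contains $x_i$. It is totally geodesic, and it is a space of the same type as $M_i$, with $q$ replaced by $2p$.

The submanifold $\Sigma_i$ contains the endpoints of $\gamma_i$. A minimizing segment of length less than $\pi$ is determined by its endpoints, so it is fixed by every isometry that fixes them. Consequently, $\Sigma_i$ contains $\gamma_i$ and all minimizing segments from $x_i$ to points of $\gamma_i$.

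If $\Sigma_i$ is not flat, rescale it so that the maximum of the absolute value of its sectional curvature equals $1$. This does not increase lengths. Since $\Sigma_i$ is homogeneous, the pointed spaces $(\Sigma_i,x_i)$ now belong to a finite list that depends only on $r$. Each of them has injectivity radius at least $\pi$.

\medskip

{\bf Step 3.} Fix $s\le r$ and pointed spaces $(\Sigma_i,x_i)$, $1\le i\le s$, from this list. Let $Z$ be the compact set of all $z=(y_i,\xi_i,\eta_i)_{i=1}^s$ with
$$y_i\in\Sigma_i,\quad\xi_i\in T_{y_i}\Sigma_i,\quad\eta_i\in T_{x_i}\Sigma_i,\quad d(x_i,y_i)\le3,\quad|\xi_i|\le1,\quad|\eta_i|\le1.$$
The function
$$f(t,z)=\sum_{i=1}^s\left\langle\log_{x_i}\exp_{y_i}(t\xi_i),\eta_i\right\rangle$$
is real-analytic in a neighbourhood of $\{0\}\times Z$. By Step 2, for every $t_0$ the function $t\mapsto g(\gamma(t_0+t))$ agrees near $t=0$ with a multiple of $f(\cdot,z)$, for one of these finitely many functions $f$ and some $z\in Z$.

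We now use a Noetherian argument, in the spirit of the Bautin ideal approach to Bernstein inequalities; see \cite{RY}, \cite{Y}. The ring of germs of real-analytic functions at $(0,z)$ is Noetherian. Hence the increasing chain of ideals $(f,\partial_tf,\dots,\partial_t^jf)$ stabilizes, and for some $m$ we have
$$\partial_t^mf=\sum_{j<m}a_j\,\partial_t^jf$$
in a neighbourhood of $(0,z)$, with analytic coefficients $a_j$. Differentiation in $t$ gives an identity of the same form, in the same neighbourhood, for every larger $m$. We cover $\{0\}\times Z$ by finitely many open sets, each relatively compact in such a neighbourhood, and do so for each of the finitely many functions $f$. This yields $m$ and $A$, depending only on $r$, such that
$$\left|(g\circ\gamma)^{(m)}\right|\le A\sum_{j<m}\left|(g\circ\gamma)^{(j)}\right|$$
everywhere on $\gamma$. By Lemma \ref{Examples}(a), the function $g\circ\gamma$ is $C(r)$-doubling.

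\medskip

{\bf Step 4.} By \eqref{Center}, $\int g\,d\mu_K=0$. Apply Theorem \ref{Needles} with $\beta=1/R^2$. Since $\operatorname{diam}K\le2R$, every measure $P$ in the decomposition is a $4$-needle or a point mass at a zero of $g$. Step 3 and Lemma \ref{Doubling} give $P(g\ge0)\ge c(r)$. Averaging over $P$, we obtain $\mu_K(H(x,v))\ge c(r)$, which proves Theorem \ref{Sym}.

\medskip

{\bf Step 5.} Let $M$ be a projective space over $\F$, scaled to have diameter $\frac\pi2$. Represent its points by unit vectors, so that $\cos d(z,y)$ is the modulus of their Hermitian product. Choose $x$ that maximizes
$$z\mapsto\int\cos^2d(z,y)\,d\mu_K(y),$$
and let $g(y)$ be the derivative of $\cos^2d(\cdot,y)$ at $x$ in the direction $v$. Then $\int g\,d\mu_K=0$. For $0<d(x,y)<\frac\pi2$,
$$g(y)=\frac{\sin(2d(x,y))}{d(x,y)}\,\langle\log_xy,v\rangle,$$
so $\{g\ge0\}$ coincides with $H(x,v)$ up to a null set.

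As a function of the unit vector representing $y$, the function $g$ is a real quadratic form. A unit-speed geodesic is represented by $t\mapsto y_0\cos t+y_1\sin t$. Along it, $g$ is a linear combination of $1$, $\cos2t$, and $\sin2t$, and hence $g'''=-4g'$. Since $\Ric\ge0$, Theorem \ref{Needles} and Lemmas \ref{Doubling} and \ref{Examples}(a) give $\mu_K(g\ge0)\ge c$. This proves Theorem \ref{Proj}. \qed

\section{Proofs of Theorem \ref{Hyp} and Corollary \ref{Noncompact}}

We work in the Klein model and write
$$\rho=\tanh R,\qquad S=\sinh^2R=\frac{\rho^2}{1-\rho^2},\qquad\kappa=nS.$$
Step 1 gives the lower bound. In Step 2 we construct the extremal bodies, and in Steps 3 and 4 we deduce the upper bounds. As in Rusciano's example \cite{R}, the volume of these bodies accumulates at the vertices of a simplex. To achieve this at a small radius, we take a simplex of low dimension and thicken it in the remaining directions.

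\medskip

{\bf Step 1.} Let $K$ be a convex body in $\{|y|\le\rho\}$. By \cite{R}, it has a point of depth at least $\frac1{n+1}$. We show that the point $x=\int y\,d\mu_K(y)$, computed in the model, has depth at least $c\,\varphi(\kappa)$.

Let $L$ be a non-zero affine function vanishing at $x$. Apply Theorem \ref{Needles} in the Euclidean space $\R^n$ to the function $Lw$ on $K$, and then multiply each measure of the decomposition by $w$ and normalize. This represents $\mu_K$ as a mixture of measures $P$ with $\int L\,dP=0$. On $K$,
$$|\nabla\log w|\cdot2\rho\le\frac{2(n+1)\rho^2}{1-\rho^2}\le3\kappa.$$
So each $P$ is a point mass or a $3\kappa$-needle. If $L$ is constant on the support of $P$, it vanishes there. Otherwise Lemma \ref{Monotone} applies. Hence $\mu_K(L\ge0)\ge c\,\varphi(3\kappa)\ge\frac c3\varphi(\kappa)$.

\medskip

{\bf Step 2.} Let $k\ge2$ be an integer such that
\begin{equation}\label{Range}
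160k\le\min\{n,\kappa\}\qquad\text{and}\qquad8k\log k\le\kappa.
\end{equation}
Let $u_1,\dots,u_k$ be unit vectors with sum zero that form a regular simplex in a $(k-1)$-dimensional subspace $E$. We claim that there is a convex body $K\subset\{|y|\le\rho\}$ with
\begin{equation}\label{Example}
\mu_K\left(\left\{y:\ \langle y,u_j\rangle\ge-\frac{\rho}{2k}\right\}\right)\le\frac4k,\qquad j=1,\dots,k.
\end{equation}

Let $\Delta$ be the convex hull of the points $\rho u_j$, and let $\nu$ be the probability measure on $\Delta$ whose density with respect to the Lebesgue measure of $E$ is proportional to $w$. Denote by $\lambda=(\lambda_1,\dots,\lambda_k)$ the barycentric coordinates of $y\in\Delta$, and put
$$t=1-\max_j\lambda_j,\qquad s=\frac{k}{k-1}\left(1-|\lambda|^2\right).$$
Since $(1-t)^2\le|\lambda|^2\le1-t$, we have $t\le s\le4t$. Moreover $|y|^2=\rho^2(1-s)$, so the density of $\nu$ is proportional to $(1+Ss)^{-(n+1)/2}$. We ignore the null set on which the largest coordinate is not unique.

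First we show that $\nu$ is concentrated near the vertices. Let $\tau=\frac1{4(1+S)}$. To each point with $t\ge\tau$, apply the homothety with ratio $\frac18$ centered at the vertex of its largest coordinate. This map is injective and has Jacobian $8^{1-k}$. The value of $s$ at the image is at most $t/2$. Thus the density increases by a factor of at least
$$\left(\frac{1+S\tau}{1+S\tau/2}\right)^{\frac{n+1}2}\ge\exp\left(\frac{nS\tau}{5}\right)\ge\exp\left(\frac{\min\{n,\kappa\}}{40}\right),$$
where we used $S\tau\le\frac14$. By \eqref{Range},
\begin{equation}\label{Vertices}
\nu(t\ge\tau)\le8^ke^{-4k}\le\frac1k.
\end{equation}

Next, fix $j$ and let $h=\frac1{2k}$. Let $U$ be the set where $t<\tau$, $\lambda_j\ge h$, and $\lambda_j$ is not the largest coordinate. On $U$, subtract $h$ from $\lambda_j$ and add it to the largest coordinate $\lambda_i$. This map is injective and preserves the Lebesgue measure. Since $\lambda_i-\lambda_j\ge\frac12$, it decreases $s$ by at least $h$. Also $Ss\le4S\tau\le1$ on $U$, so the density increases by a factor of at least $\exp(nSh/4)$. Therefore
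\begin{equation}\label{Second}
\nu(U)\le\exp\left(-\frac{\kappa}{8k}\right)\le\frac1k.
\end{equation}

By symmetry, $\lambda_j$ is the largest coordinate with probability $\frac1k$. Together with \eqref{Vertices} and \eqref{Second}, this gives $\nu(\lambda_j\ge h)\le\frac3k$. If $\lambda_j<h$, then
$$\langle y,u_j\rangle=\rho\,\frac{k\lambda_j-1}{k-1}<-\frac{\rho}{2k}.$$
Hence the closed set in \eqref{Example} has $\nu$-measure at most $\frac3k$.

Finally, let $K_\varepsilon=(1-\varepsilon)\Delta+\{y\in E^\perp:|y|\le\varepsilon\rho\}$. These convex bodies lie in $\{|y|\le\rho\}$, and $\mu_{K_\varepsilon}$ converges weakly to $\nu$ as $\varepsilon\to0$. So \eqref{Example} holds for $K=K_\varepsilon$ when $\varepsilon$ is small.

\medskip

{\bf Step 3.} Take
$$k=\left\lfloor\frac1{160}\min\left\{n,\frac{\kappa}{\log(e+\kappa)}\right\}\right\rfloor.$$
If $k<2$, then $\max\{1/n,\varphi(\kappa)\}$ is bounded below by an absolute constant, and the upper bound in Theorem \ref{Hyp} is trivial. Otherwise \eqref{Range} holds, and we take $K$ from Step 2. For any $x$ there is an index $j$ with $\langle x,u_j\rangle\ge0$. By \eqref{Example}, the half-space $\{y:\langle y-x,u_j\rangle\ge0\}$ has measure at most
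$$\frac4k\le C\max\left\{\frac1n,\varphi(\kappa)\right\}.$$
This proves Theorem \ref{Hyp}.

\medskip

{\bf Step 4.} Let $M$ be as in Corollary \ref{Noncompact}. Finitely many spaces can be absorbed into $C(r)$, so we may assume that $M$ is the dual of a Grassmannian. Its tangent space consists of $p\times q$ matrices, with $q\ge\frac n{4r}$. The real matrices supported in the first row are tangent to a totally geodesic real hyperbolic space $\Sigma$ of dimension $q$ and of curvature at most $-\frac14$.

Apply Steps 2 and 3 to a ball of radius $R/2$ in $\Sigma$. After rescaling $\Sigma$ to curvature $-1$, this ball has radius at least $R/4$. Unless the assertion is trivial, we obtain an integer $k$ with
$$\frac1k\le C(r)\max\left\{\frac1n,\varphi(nR^2)\right\}$$
and a convex body $K$ in $\Sigma$ that satisfies \eqref{Example}. The compact convex sets $K\cap\{\langle y,u_j\rangle\le-\frac\rho{2k}\}$ have no common point. The same holds for their closed $\eta$-neighbourhoods $C_j$ in $M$, if $\eta>0$ is small. These neighbourhoods are convex.

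Let $K^\varepsilon$ be the closed $\varepsilon$-neighbourhood of $K$ in $M$. It is a convex body, and $\mu_{K^\varepsilon}$ converges weakly to the normalized $q$-dimensional volume of $K$. Hence, for small $\varepsilon$, the body $K^\varepsilon$ lies in a ball of radius $R$ and $\mu_{K^\varepsilon}(C_j)\ge1-\frac5k$ for all $j$.

Given $x\in M$, choose $j$ with $x\notin C_j$, and let $z$ be the point of $C_j$ nearest to $x$. For $y\in C_j$, non-positive curvature gives
$$d(x,y)^2-d(x,z)^2\ge d(z,y)^2\ge|\log_xy-\log_xz|^2.$$
Thus $\langle\log_xy,\log_xz\rangle\ge d(x,z)^2>0$. The half-space at $x$ in the direction $-\log_xz$ is disjoint from $C_j$, and $D_{K^\varepsilon}(x)\le\frac5k$. \qed

\section{Proof of Theorem \ref{Horo}}

Two effects compete. If the volume of $K$ is spread over distances of order $R$, the curvature of the horospheres gives a point of depth of order $R$ (Step 1). If it is concentrated in a ball of radius $R$, the needle decomposition gives a point of depth of order $\varphi(nR^2)$ (Steps 2 and 3). The two bounds have the same order at the radius
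$$R_0=\frac12\left(\frac{\log n}{n}\right)^{1/3}\le\frac12.$$
In Step 4 we show that the resulting estimate is optimal.

Every Busemann function $b$ on $M$ is of class $C^2$ and has unit gradient. Along a unit-speed geodesic, $1-(b')^2\le b''\le\Lambda(1-(b')^2)$; see \cite{HI}. Consequently,
\begin{equation}\label{Hessian}
e^b\le(e^b)''\le\Lambda e^b.
\end{equation}
We also use the standard comparison
\begin{equation}\label{Distance}
1\le\left(\tfrac12d(x,\cdot)^2\right)''\le1+\Lambda\,d(x,\cdot).
\end{equation}

\medskip

{\bf Step 1.} Let $x$ minimize $\int d(\cdot,y)\,d\mu_K(y)$, and put $u(y)=\log_xy/d(x,y)$. Then $\int u\,d\mu_K=0$. Suppose that
\begin{equation}\label{Spread}
\mu_K(\{y:\ d(x,y)>R_0\})\ge\frac1{10}.
\end{equation}
Let $b$ be a Busemann function with $b(x)=0$, and put $v=-\nabla b(x)$ and $\delta=\mu_K(b\ge0)$. Applying \eqref{Hessian} along the segment from $x$ to $y$, we get
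$$e^{b(y)}\ge\cosh d(x,y)-\langle u(y),v\rangle\sinh d(x,y).$$
So $b(y)<0$ implies $\langle u(y),v\rangle>\tanh\frac{d(x,y)}2$. Therefore
$$0=\int\langle u,v\rangle\,d\mu_K\ge-\delta+\left(\frac1{10}-\delta\right)\tanh\frac{R_0}2,$$
and $\delta\ge\frac1{20}\tanh\frac{R_0}2\ge cR_0$, as required.

From now on we assume that \eqref{Spread} fails. Let $K_0$ be the intersection of $K$ with the closed ball of radius $R_0$ about $x$. It is a convex body with $\mu_K(K_0)\ge\frac9{10}$.

\medskip

{\bf Step 2.} Let $T$ be a convex body contained in a ball of radius $R\le\frac12$, and let $x$ now denote its center of mass. Then $x\in T$ and $\int\log_xy\,d\mu_T(y)=0$. Put
$$\kappa=4n\Lambda^2R^2,\qquad p=\mu_T(\{y:\ d(x,y)>R/2\}).$$
We claim that
\begin{align}
D^h_T(x)&\ge c(\Lambda)&&\text{if }\kappa\le1,\label{Small}\\
D^h_T(x)&\ge c(\Lambda)\,p\,\varphi(\kappa)&&\text{for every }\kappa.\label{Large}
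\end{align}
Since $\Ric\ge-n\Lambda^2$, the measures that Theorem \ref{Needles} provides for $T$ are point masses or $\kappa$-needles of length at most $2R$.

Let $b$ be a Busemann function with $b(x)=0$, and let $F=e^b-1$. We need to estimate $\mu_T(F\ge0)$. Since $|b|\le1$ on $T$, \eqref{Hessian} shows that $e^{-1}\le F''\le e\Lambda$ along segments in $T$. By Taylor's formula, the function
$$F_1(y)=F(y)-\frac{d(x,y)^2}{2e}$$
satisfies $F_1(y)\ge\langle\nabla b(x),\log_xy\rangle$ on $T$. Hence
$$\int F\,d\mu_T\ge\int F_1\,d\mu_T\ge0.$$
If $\kappa\le1$, apply Theorem \ref{Needles} to $F-\int F\,d\mu_T$. Lemmas \ref{Doubling} and \ref{Examples}(b) then give \eqref{Small}.

To prove \eqref{Large}, let $g=F_1-\int F_1\,d\mu_T$ and $\eta=\frac{R^2}{8e}$. We have
$$F(y)\ge g(y)+\frac{d(x,y)^2}{2e}.$$
Thus $F(y)\ge0$ if $g(y)\ge0$, and also if $g(y)\ge-\eta$ and $d(x,y)>R/2$. If the latter set has measure at least $p/2$, then \eqref{Large} holds. Otherwise $\mu_T(g<-\eta)\ge p/2$. It is then enough to show that every measure $P$ in the decomposition associated with $g$ satisfies
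\begin{equation}\label{OnNeedle}
P(g\ge0)\ge c(\Lambda)\,\varphi(\kappa)\,P(g<-\eta).
\end{equation}
This is clear for point masses. On a needle, \eqref{Distance} and the bounds on $F''$ give $|g''|\le3\Lambda$. Let $A$ be the supremum of $|g'|$ on the needle.

If $A>12\Lambda R$, the oscillation of $g'$ is at most $6\Lambda R<A/2$. So $\frac12A\le|g'|\le A$, and \eqref{OnNeedle} follows from Lemma \ref{Monotone}.

If $A\le12\Lambda R$, then $|g|\le24\Lambda R^2$, because $g$ vanishes somewhere on the needle. Hence
$$\eta\,P(g<-\eta)\le\int g_-\,dP=\int g_+\,dP\le24\Lambda R^2\,P(g\ge0).$$
Since $\varphi\le1$, we again obtain \eqref{OnNeedle}.

\medskip

{\bf Step 3.} The factor $p$ in \eqref{Large} may be small, so we pass to a suitable scale. Let $R_j=2^{-j}R_0$ and $\kappa_j=4n\Lambda^2R_j^2$. Suppose that we have a convex body $K_j\subset K$ contained in a ball of radius $R_j$. Let $x_j$ be its center of mass, and let $p_j$ be the fraction of its volume at distance greater than $R_{j+1}$ from $x_j$. We stop if
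$$\kappa_j\le1\qquad\text{or}\qquad p_j\ge\frac{2^{-j}}{10}.$$
Otherwise, let $K_{j+1}$ be the intersection of $K_j$ with the closed ball of radius $R_{j+1}$ about $x_j$.

The process stops at some $j$, because $\kappa_j\to0$. At that moment
$$\mu_K(K_j)\ge\frac9{10}\prod_{i\ge0}\left(1-\frac{2^{-i}}{10}\right)\ge\frac12,$$
and so $D^h_K(x_j)\ge\frac12D^h_{K_j}(x_j)$.

If $\kappa_j\le1$, we are done by \eqref{Small}. Otherwise we use \eqref{Large}. Since $\kappa_0=4^j\kappa_j$, we have $\log(e+\kappa_0)\le2^{j+1}\log(e+\kappa_j)$, and hence
$$2^{-j}\varphi(\kappa_j)\ge\frac{2^{-j}\log(e+\kappa_j)}{2\kappa_j}=\frac{2^{j}\log(e+\kappa_j)}{2\kappa_0}\ge\frac{\log(e+\kappa_0)}{4\kappa_0}.$$
As $\kappa_0=\Lambda^2n^{1/3}(\log n)^{2/3}$, it follows that
$$D^h_K(x_j)\ge c(\Lambda)\,\frac{\log(e+\kappa_0)}{\kappa_0}\ge c(\Lambda)\left(\frac{\log n}{n}\right)^{1/3}.$$

\medskip

{\bf Step 4.} Let $k=\lfloor c_0(n/\log n)^{1/3}\rfloor$, where $c_0>0$ is a small absolute constant. If $k<2$, then $n$ is bounded and any convex body will do. Otherwise, choose $R$ with $\rho=\tanh R=\frac1{2k}$. Then $n\sinh^2R\ge\frac{n}{4k^2}$, so \eqref{Range} holds when $c_0$ is small enough. Let $K\subset\HH^n$ be a body satisfying \eqref{Example}.

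Suppose that $y\in K$ and $\langle y,u_j\rangle<-\frac\rho{2k}=-\rho^2$. Then
$$1+\langle y,u_j\rangle<1-|y|^2\le\sqrt{1-|y|^2},$$
so $b_{u_j}(y)<0$ by \eqref{KleinBusemann}. Thus $\mu_K(b_{u_j}\ge0)\le\frac4k$ for every $j$.

For any $x\in\HH^n$, choose $j$ with $\langle x,u_j\rangle\ge0$. Then $b_{u_j}(x)\ge0$, and
$$D^h_K(x)\le\mu_K\left(b_{u_j}\ge b_{u_j}(x)\right)\le\frac4k\le C\left(\frac{\log n}{n}\right)^{1/3}.$$
This completes the proof of Theorem \ref{Horo}. \qed

\end{document}
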